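# Loops from Patterns in One-Rule String Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether a single string rewrite rule can be non-terminating without having a loop (RTA Problem 95). Two rules can, and the known example is certified by a *pattern*: a family of words with pumped factors that rewrites into itself. We prove that no such certificate exists for a loop-free single rule, whatever the rule and the number of pumped factors. We also obtain loops from recurrent dependency chains and from single-threaded derivations. The unrestricted problem is not settled here.

## 1 Introduction

We study non-termination in string rewriting, where a rule $\ell\to r$ replaces a factor $\ell$ of a word by $r$. The simplest cause of an infinite derivation is a *loop* $w\to^+xwy$. McNaughton conjectured that for one rule there is no other cause (see Geser 2002), and Zantema posed the question as Problem 95 of the RTA list. A proof would reduce the termination problem for one rule, also open (Kfoury 2026), to the existence of loops.

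For two rules the conjecture fails. Geser and Zantema (1999) showed that
$$bad\to dadbabb,\qquad bd\to db$$
has no loop, although the words $P(n)=bab\,b^n\,ad$ satisfy $P(n)\to^+dad\,P(n+1)\,babb$. Oppelt (2008) and Emmes et al. (2012) automated the search for such self-embedding patterns. They are therefore the natural place to look for a one-rule counterexample.

We show that there is none of this form. Our contributions are:

(i) every one-rule system with a self-embedding one-parameter pattern has a loop, so two is the least number of rules for which such patterns prove more than loops do;

(ii) the same conclusion from an eventually recurrent minimal dependency chain, after possibly reversing the rule;

(iii) the same conclusion from an infinite single-threaded derivation, if its overlaps exceed the shorter of the common prefix and common suffix of $\ell$ and $r$;

(iv) versions of these results for any number of length-increasing rules without left cycles.

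These results restrict the derivation and apply to every rule. They fall short of the full conjecture, and Sect. 7 says what is left.

Sect. 2 fixes notation and starts a running example. Sect. 3 treats rewriting on a stack, Sect. 4 treats patterns, and Sect. 5 applies both to one rule. Sects. 6 and 7 discuss related work and conclude. Proofs are in the appendix.

## 2 Preliminaries

### 2.1 Words and Rewriting

A *system* $R$ is a finite set of rules $\ell\to r$ over a finite alphabet. A *step* $x\ell y\to xry$ *consumes* the displayed letter occurrences of $\ell$ and *produces* those of $r$. It is a *root step* if $x$ is empty. A word is *terminating* if no infinite derivation starts from it. By König's lemma it then has finitely many descendants.

We write $w\rhd w'$ if $w\to^*xw'y$ for some $x,y$. This relation is transitive. The prefix of $w$ of length $o$ is $w[..o]$, and the remaining suffix is $w[o..]$.

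### 2.2 Admissible Systems

The *left graph* of $R$ has the letters as vertices. Each rule gives one edge, from the first letter of $\ell$ to the first letter of $r$.

**Definition 1.** $R$ is *admissible* if $0<|\ell|<|r|$ for every rule and its left graph, read as an undirected multigraph, is a forest. We let $\kappa$ be the greatest length of a right-hand side.

The forest condition is Adian's absence of left cycles. It implies that there is at most one directed walk from one letter to another, and no nonempty closed one. In Sects. 3 and 4, $R$ is admissible.

### 2.3 Minimal Chains

The following is the string version of a notion of Arts and Giesl (2000).

**Definition 2.** A *minimal chain* is an infinite sequence $(\ell_i\to r_i,y_i,z_i)_{i\ge0}$ such that, for all $i$:

- $y_i$ is a suffix of $r_i$;
- $y_iz_i\to^*\ell_{i+1}z_{i+1}$;
- every proper suffix of $\ell_iz_i$ is terminating.

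Its $i$-th *label* is $(\ell_i\to r_i,y_i)$. The chain is *eventually recurrent* if, in some tail of its label sequence, every prefix occurs again later.

Every non-terminating system with nonempty left-hand sides has a minimal chain: repeatedly pass to the shortest non-terminating suffix and follow an infinite derivation to its first root step. Eventually periodic label sequences are eventually recurrent, as are Sturmian sequences and sequences in which every finite word occurs.

**Example 1.** The system $R_0=\{ab\to bbaa\}$ is admissible. Taking $y_i=aa$ and $z_i=ba^{2i}$ gives a minimal chain with constant label.

## 3 Rewriting on a Stack

### 3.1 Runs

We regard a word as a stack whose top is its left end. The operation $a^+$ prepends the letter $a$, and $a^-$ removes a leading $a$. Words are pushed and popped letter by letter.

**Definition 3.** Let $\sigma$ be a finite sequence of operations. A *$\sigma$-run* from $z$ performs these operations in order, with any steps before, between and after them. We call $\sigma$ *feasible* if some word has a $\sigma$-run.

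A push produces a letter occurrence and a pop consumes one. An event *depends* on another if it consumes a letter that the other produced, and we close this relation transitively. A step is *enclosed* if it depends on a push and some pop depends on it.

The next lemma is an oriented form of Adian's algorithm and of subword reversing. Item 3 is what we need for patterns.

**Lemma 1.** To each feasible $\sigma$ one can assign a word $A(\sigma)$ and a number $c(\sigma)$ such that:

1. $A(\sigma)$ has a $\sigma$-run;
2. if $z$ has a $\sigma$-run, then $z\to^*A(\sigma)y$ for some $y$;
3. every $\sigma$-run has exactly $c(\sigma)$ enclosed steps;
4. if $\sigma$ is a prefix of a feasible $\tau$, then $A(\sigma)$ is a prefix of $A(\tau)$.

**Example 2** (Ex. 1 cont.). Let $\sigma$ push $aa$ and then pop $ab$. The second pop forces one root step, which needs a $b$ from the initial word. So $A(\sigma)=b$ and $c(\sigma)=1$.

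### 3.2 Two Loop Criteria

**Theorem 1.** If $R$ has an eventually recurrent minimal chain, then it has a loop.

**Example 3** (Ex. 1 cont.). The proof turns the chain of Ex. 1 into the loop $abb\to bbaab\to bb\,abb\,aa$.

Following Moczydłowski and Geser (2005), we call a derivation *single-threaded* if each step after the first consumes a letter produced by the preceding step.

**Theorem 2.** If $R$ has an infinite single-threaded derivation, then it has a loop.

## 4 Patterns

**Definition 4.** A *pattern* is a map
$$P(n)=u_0\,v_1^n\,u_1\cdots v_k^n\,u_k,$$
where $k\ge1$ and the $v_j$ are nonempty. The factors $v_j^n$ are its *blocks*.

A *pattern chain* is an infinite sequence $(P_t,n_t)_{t\geq0}$, with the $P_t$ taken from a finite set and $n_0\le n_1\le\cdots$, such that
$$P_t(n_t)\to^+x_t\,P_{t+1}(n_{t+1})\,y_t$$
in at most $C(n_t+1)$ steps, for some constant $C$. This derivation is *round $t$*.

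The rounds need not be instances of a common scheme. Since every step increases length, the bound on steps holds whenever the word reached has length $O(n_t+1)$.

**Theorem 3.** If $R$ has a pattern chain, then it has a loop.

In the two-rule example of Sect. 1, a signal crosses the block, and a later signal crosses it in the opposite direction. We show that admissible systems forbid one of the two orders. Each long-lived block can then be cut open, with one side continuing by itself. The tools are crossing sequences in the style of Hennie (1965).

### 4.1 Cuts and Histories

Number the gaps of a word from $0$ to its length. A step whose redex lies between gaps $m$ and $m+|\ell|$ sends gap $g$ to $g$ if $g<m+|\ell|$, and to $g+|r|-|\ell|$ otherwise.

A *cut* is a gap together with its successive images. Cuts keep their order, and their distances never decrease. The step *crosses* the cut if $m<g<m+|\ell|$, and the crossing has *label* $(\ell\to r,\,g-m)$. No step crosses two cuts at distance at least $\kappa$.

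**Definition 5.** A *history* is an initial word with a finite sequence of *moves* of three kinds:

- a step;
- a *left move* labelled $(\ell\to r,o)$, replacing the prefix $\ell[o..]$ by $r[o..]$;
- a *right move* labelled $(\ell\to r,o)$, replacing the suffix $\ell[..o]$ by $r[..o]$.

Here $0<o<|\ell|$. The labels of the left moves form the *left trace*, and those of the right moves form the *right trace*. Dependence between moves is defined as in Sect. 3.1.

Cuts at mutual distance at least $\kappa$ split a derivation into histories. Conversely, histories can be assembled.

**Lemma 2.**

1. If the right trace of $H$ equals the left trace of $H'$, then $H$ and $H'$ can be *glued*. The result leads from the concatenation of their initial words to the concatenation of their final words. Matching moves fuse into steps, and dependences are preserved.
2. Each left move depends on all earlier left moves, and likewise for right moves.
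3. A move, together with all moves on which it depends, forms a history from the same initial word.

### 4.2 Strips

**Definition 6.** A *strip* is the history between two cuts of a finite derivation that are at distance at least $\kappa$ and have the same sequence of crossing labels. Let $L_h$ and $R_h$ be its $h$-th left and right moves. The index $h$ is *rightward* if $R_h$ depends on $L_h$, and *leftward* if $L_h$ depends on $R_h$.

**Example 4** (Ex. 1 cont.). We have $ab^n\to^n(bba)^na$. Two cuts around an inner factor $bb$ give the strip
$$bb,\quad baab,\quad babbaa,\quad babbab.$$
It consists of a left move, a step and a right move. Its only index is rightward.

**Lemma 3.** A strip has no indices $h<h'$ with $h$ rightward and $h'$ leftward.

**Lemma 4.** Let a strip have initial word $s$ and traces of length $q$.

- If it has no leftward index, then $s^q$ has a history with the same left trace and no right move.
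- If it has no rightward index, then $s^q$ has a history with the same right trace and no left move.

## 5 One-Rule Systems

A rule with $|r|\le|\ell|$ and $r\ne\ell$ terminates, by length or by a lexicographic order. If $\ell$ is a factor of $r$, there is a loop. We call the remaining rules *proper*.

For a proper rule, let $h$ be the length of the shorter of the longest common prefix and the longest common suffix of $\ell$ and $r$. The rule is *oriented* if its longest common prefix has length $h$. Every proper rule or its mirror image is oriented.

We remove the common prefix by the compression of Adian and Oganesyan (1987). Let $\widehat w$ be the sequence of factors of $w$ of length $h+1$, each regarded as a letter.

**Lemma 5.** Let $\ell\to r$ be proper and oriented, and let $\widehat R=\{\widehat\ell\to\widehat r\}$. Then $\widehat R$ is admissible, and the steps from $w$ correspond exactly to the steps from $\widehat w$. If $\widehat R$ has a loop, then so does $\ell\to r$.

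**Theorem 4.** A one-rule system has a loop in each of the following cases:

1. it has a pattern chain;
2. it is proper and oriented, and has an eventually recurrent minimal chain;
3. it is proper, and has an infinite derivation in which each step after the first consumes more than $h$ letters produced by the preceding step.

When the two sides begin with different letters or end with different letters, $h=0$. Case 3 then covers every single-threaded derivation.

**Corollary 1.** Let $P$ and $Q$ be patterns. Suppose that, in a one-rule system, $P(n)\to^+Q(n)$ for all $n$, and that each $Q(n)$ has a factor $P(n')$ with $n'\ge n$. Then the system has a loop.

The example in Sect. 1 shows that the corollary fails for two rules.

## 6 Related Work

Earlier results on one rule mostly restrict the rule. Kurth (1996) describes the rules with loops of length at most three. Sénizergues (1996) decides termination for left-hand sides $0^p1^q$, and Geser (2003) does so for rules with one overlap at either end.

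The closest work is that of Moczydłowski and Geser (2005). Extending McNaughton's results, they use single-threaded derivations to decide termination when the right-hand side cannot be completely deleted in certain ways. Theorem 4 makes no assumption about such deletions. It yields a loop, however, and not a decision procedure.

The reduction behind Lemma 1 goes back to Adian (1976), and Dehornoy (2011) surveys it as subword reversing. Nyberg-Brodda (2021) explains both Adian's algorithm and the compression of Sect. 5. Those works concern word and divisibility problems. Here the reduction is used to bound enclosed steps, and that bound is combined with crossing sequences.

Oppelt (2008) and Emmes et al. (2012) give sufficient conditions for non-termination in terms of patterns. Corollary 1 limits what such certificates can show about one string rule. The regular languages of Endrullis and Zantema (2015) are more general certificates, and our theorems do not cover them.

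## 7 Conclusion

We have proved McNaughton's conjecture for non-termination witnessed by one-parameter pattern chains, by eventually recurrent minimal chains, or by single-threaded derivations with sufficient overlap.

A counterexample, if one exists, must avoid all three forms. In particular, once the rule is oriented, every tail of the label sequence of every minimal chain must have a prefix that never occurs again. We have not excluded such chains. The next cases to examine are patterns with several independent parameters and rounds of superlinear length.

## Appendix A Proofs

### A.1 Proof of Lemma 1 (Section 3.1)

We use the following observation.

(†) A step immediately after a pop can be performed before it. A step immediately before a push can be postponed until after it.

Define a deterministic reduction $\sigma\Rightarrow\sigma'$ at the leftmost factor of the form $a^+b^-$.

- If $a=b$, delete both operations.
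- If $a\ne b$ and there is a directed walk from $a$ to $b$, let $a\ell'\to r$ be the rule of its first edge. Replace $a^+$ by the operations that pop $\ell'$ and then push $r$.

**From $\sigma$-runs to $\sigma'$-runs.** Consider a $\sigma$-run. Only steps occur between $a^+$ and $b^-$, and the root steps among them trace a directed walk from $a$ to $b$. In particular, the reduction is defined.

If $a=b$, there is no such root step. Deleting the two operations gives a $\sigma'$-run from the same word, with the same enclosed steps.

If $a\ne b$, the first root step $e$ uses the rule $a\ell'\to r$, since the walk is unique. The steps between $a^+$ and $e$ act beneath the pushed letter. Omit $a^+$, and replace $e$ by popping $\ell'$ and pushing $r$. This is a $\sigma'$-run from the same word with one step fewer.

The step $e$ was enclosed, because it consumed the pushed $a$ and $b^-$ depended on it. Any other step is enclosed in the old run exactly when it is enclosed in the new one. Indeed, depending on $e$ becomes depending on a new push, and being a step on which $e$ depends becomes being one on which a new pop depends. So the number of enclosed steps drops by exactly one.

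**From $\sigma'$-runs to $\sigma$-runs.** If $a=b$, insert $a^+a^-$. Otherwise, use (†) to make the new pops and pushes consecutive, and replace them by $a^+$ followed by a root step. The initial word is unchanged.

**Conclusion.** Fix a $\sigma$-run. Each reduction lowers the pair (number of steps, number of operations) lexicographically. Hence $\sigma$ reduces to a sequence consisting of pops followed by pushes. Let $A(\sigma)$ be the word that it pops, and let $c(\sigma)$ be the number of reductions of the second kind.

The reduced sequence has a run from $A(\sigma)$. By (†), any word from which it has a run rewrites to a word beginning with $A(\sigma)$. None of its runs has an enclosed step. The two translations now give items 1–3.

For item 4, leftmost reduction of $\tau$ first reduces its prefix $\sigma$, and never alters the resulting initial pops. ∎

### A.2 Proof of Theorem 1 (Section 3.2)

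After dropping an initial part of the chain, every prefix of its label sequence occurs again. Let $\sigma_n$ be the sequence that, for $i=0,\dots,n-1$, pushes $y_i$ and then pops $\ell_{i+1}$. The word $z_0$ has a $\sigma_n$-run for every $n$.

By Lemma 1, the words $A(\sigma_n)$ increase in the prefix order and are prefixes of descendants of $z_0$. As $z_0$ terminates, they equal a fixed word $A$ for all $n\ge n_0$.

Choose $m\ge1$ such that labels $m,\dots,m+n_0$ repeat labels $0,\dots,n_0$. Then $\ell_m=\ell_0$ and $\sigma_{m+n_0}=\sigma_m\sigma_{n_0}$.

The word $A$ has a $\sigma_{m+n_0}$-run. Let $z$ be the word reached after $\sigma_m$. By (†), a run that pushes $y_i$ and pops $\ell_{i+1}$, leading from $u$ to $u'$, gives $y_iu\to^*\ell_{i+1}u'$. Since $y_i$ is a suffix of $r_i$, we obtain
$$\ell_0A\to^+x\,\ell_m\,z$$
for some $x$. Moreover, $z$ has a $\sigma_{n_0}$-run, so $z\to^*Ay$ for some $y$. Therefore $\ell_0A\to^+x\,\ell_0A\,y$. ∎

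### A.3 Proof of Theorem 2 (Section 3.2)

Let $a_t$ and $b_t$ be the numbers of letters to the left and to the right of the redex of step $t$. We have $|a_{t+1}-a_t|<\kappa$. Drop initial steps so that $a_0$ is the least of the $a_t$.

Let $B$ bound $c(\sigma)$ over the finitely many feasible $\sigma$ that push a suffix of a right-hand side and then pop a suffix of a left-hand side. We claim that
$$a_t-a_{t'}\le(B+1)\kappa\qquad\text{whenever }t<t'.$$

Suppose $a_{t'}<a_t$, and put $g=a_{t'}+1$. Let $s$ be the last time before $t$ with $a_s<g$, and $s'$ the first time after $t$ with $a_{s'}<g$. The steps strictly between $s$ and $s'$ act to the right of gap $g$.

The derivation is single-threaded, so the word produced at time $s$ and the redex at time $s'$ both extend beyond $g$. Push the part of the former that lies beyond $g$, perform the intermediate steps, and pop the part of the latter that lies beyond $g$. In this run every step is enclosed. Thus $s'-s\le B+1$, and the claim follows from $a_s\le a_{t'}$.

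There are infinitely many $t$ such that $b_t\le b_{t'}$ for all $t'\ge t$. At such a time, remove from the current word its last $b_t$ letters and its first $\min_{t'\ge t}a_{t'}$ letters. Call the result $W_t$.

All later steps take place within the descendants of $W_t$, so $W_t\to^+xW_{t'}y$ for any two such times $t<t'$. By the claim, $|W_t|\le(B+2)\kappa$. Two of these words coincide, which gives a loop. ∎

### A.4 Proof of Lemma 2 (Section 4.1)

1. Run each history up to its next move on the common side. Those two moves have the same label $(\ell\to r,o)$, and together they replace $\ell[..o]\,\ell[o..]$ by $r[..o]\,r[o..]$. Perform this step and repeat.

2. After a left move, the first letter is always produced by that move or by a move depending on it. The next left move consumes the first letter. The other side is symmetric.

3. Every move consumes and produces a nonempty factor. If a move consumes nothing produced by its immediate predecessor, the two act on disjoint factors and can be exchanged. Repeated exchanges bring the given set of moves to the front. ∎

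### A.5 Proof of Lemma 3 (Section 4.2)

Suppose that $h<h'$ are such indices. Glue $j$ copies of the strip, followed by the part of the original derivation to the right of the strip. The resulting history has no right moves, and its left trace does not depend on $j$. Splitting each left move into pops followed by pushes makes it a $\sigma$-run, with $\sigma$ independent of $j$.

Let $e^i_h$ be the step obtained from the $h$-th right move of copy $i$. Each term in the following list depends on the one before it:
$$L_h,\ e^1_h,\ \dots,\ e^j_h,\ e^j_{h'},\ \dots,\ e^1_{h'},\ L_{h'}.$$
The first half uses that $h$ is rightward, the middle uses Lemma 2(2), and the second half uses that $h'$ is leftward.

A step that depends on a left move depends on a push: take the last left move on a dependence path leading to it. Similarly, if a left move depends on a step, then some pop does. So the run has at least $j$ enclosed steps. For $j>c(\sigma)$ this contradicts Lemma 1(3). ∎

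### A.6 Proof of Lemma 4 (Section 4.2)

Assume that there is no leftward index. We show by induction on $h\le q$ that $s^h$ has a history without right moves whose left trace consists of the first $h$ labels. The case $h=0$ is trivial.

By Lemma 2, the move $L_h$ and the moves on which it depends form a history from $s$. Its left trace consists of the first $h$ labels. Its right trace consists of the first $h'$ labels for some $h'$, and $h'<h$ because $h$ is not leftward.

Glue this history to the one obtained for $s^{h'}$, and append $h-1-h'$ untouched copies of $s$. The second assertion is symmetric. ∎

### A.7 Proof of Theorem 3 (Section 4)

If the $n_t$ are bounded, an instance $P_t(n_t)$ repeats and there is a loop. Assume that $n_t\to\infty$.

Concatenate the rounds into one derivation. Just before round $t$, which we call *level $t$*, the word has the form $X_t\,P_t(n_t)\,Y_t$. The displayed instance is the *core*. Round $t$ acts inside the core, and the next core lies inside the result.

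A *tube* from level $t$ to level $t'$ is a pair of cuts starting at level $t$, at distance at least $\kappa$, with the following properties.

- The two cuts have equal crossing sequences in each of the rounds $t,\dots,t'-1$.
- At each level from $t$ to $t'$, the tube is alive or dead. It is *alive* if both cuts lie strictly inside one block $v^n$, at a distance divisible by $|v|$. It is *dead* if both lie strictly outside the core, on the same side.

The *content* of a tube is the word between its cuts. A tube defines a strip in each round, and also over its whole duration.

First we show that narrow tubes exist.

**Lemma 6.** For every $N$ there is $d\geq1$ with the following property. For all large $t$, every block $v^{n_t}$ at level $t$ contains a tube from $t$ to $t+N$. Its cuts are at distance at least $\kappa$ from the ends of the block, and its initial content has length $e|v|$ for some divisor $e$ of $d$.

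*Proof.* We have
$$n_{t+1}\le|P_{t+1}(n_{t+1})|\le|P_t(n_t)|+\kappa C(n_t+1).$$
So, with $n=n_t$ large, the $N$ rounds contain at most $C_Nn$ steps, where $C_N$ does not depend on $t$.

Consider the cuts at distances $i\kappa|v|$ from the start of the block, for $1\le i<\lfloor n/\kappa\rfloor$. There are at least $n/(2\kappa)$ of them, and each step crosses at most one. Hence at least $n/(4\kappa)$ of them are crossed at most $4\kappa C_N$ times.

Colour each of the latter by its crossing sequence in each round and by its location at each level. A location is one of the following:

- a side of the core, for a cut strictly outside it;
- an exact gap of one of the words $u_j$, including its two ends;
- a block, together with the position in it modulo the length of its repeated word.

The number of colours is at most some $K$ independent of $t$. For large $n$, two cuts of the same colour are therefore at most $8\kappa K$ copies of $v$ apart. Distinct cuts never occupy the same gap, so the second kind of location does not occur for them. They form a tube, and $d=(8\kappa K)!$ works. ∎

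**Step 1: the main tubes.** Call a family of tubes *separated* if its cuts are at mutual distance at least $\kappa$ and, at every level, its tubes are alive in pairwise distinct blocks.

Let $m\ge0$ be the largest number such that, for every $N$, there are arbitrarily large $t$ with a separated family of $m$ tubes from $t$ to $t+N$. It exists because the number of blocks is bounded. By maximality, there are $N_0\ge1$ and $t_0$ such that:

(∗) for $t\ge t_0$, there is no separated family of $m+1$ tubes from $t$ to $t+N_0$.

Take $d$ from Lemma 6 for $N_0$, and increase $t_0$ so that the lemma applies from $t_0$ on. Choose a separated family of $m$ *main tubes* over a sufficiently long interval after $t_0$.

By Lemma 3, a main tube has no leftward index in any round after the first round in which it has a rightward index. Remove this first round, if there is one, for each main tube. What remains includes a subinterval, as long as we wish, in which each main tube has either no leftward index or no rightward index.

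By the pigeonhole principle, this subinterval contains levels $i$ and $j\ge i+N_0$ such that:

- $P_i=P_j$, and we call this pattern $P$;
- $n_i\equiv n_j\pmod d$;
- each main tube lies in the same block of $P$ at both levels.

If $n_i=n_j$, we already have a loop. Assume that $n_i<n_j$.

**Step 2: choosing a segment.** For a main tube, write its block at level $t$ as $\alpha_ts_t\beta_t$, where $s_t$ is its content. Call the tube *idle* if its strip has no move between levels $i$ and $j$.

If the tube is idle, then $s_i=s_j$, so $|\alpha_j|>|\alpha_i|$ or $|\beta_j|>|\beta_i|$. Otherwise $|s_j|>|s_i|$. Indeed, steps and left moves increase length, right moves preserve it, and there are as many left moves as right moves.

Call a main tube

- a *right barrier* if it is idle with $|\alpha_j|>|\alpha_i|$, or is not idle and has no leftward index between levels $i$ and $j$;
- a *left barrier* if it is idle with $|\beta_j|>|\beta_i|$, or is not idle and has no rightward index between these levels.

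Every main tube is a barrier of at least one kind. Let $T^+$ be the leftmost right barrier and $T^-$ the main tube immediately to its left. If there is no right barrier, let $T^-$ be the rightmost main tube. Either may be absent, and $T^-$, when present, is a left barrier.

For $i\le t\le j$, let $S_t$ be the part of the core between $T^-$ and $T^+$. On a side where the tube is absent, $S_t$ extends to the end of the core.

**Step 3: the segment continues by itself.** Let $s_t^\pm$ be the contents of $T^\pm$. Choose natural numbers $g_t^\pm$ such that $g_t^\pm-g_{t+1}^\pm$ is the trace length of $T^\pm$ in round $t$. The values $g_j^\pm$ are free. Put
$$Z_t=(s_t^-)^{g_t^-}\,S_t\,(s_t^+)^{g_t^+},$$
omitting the factor of an absent tube.

We have $Z_t\rhd Z_{t+1}$. To see this, take the history of $S_t$ in round $t$. On its right, glue $g_{t+1}^+$ copies of the strip of $T^+$ for that round. Then glue the history that Lemma 4 provides for the remaining copies of $s_t^+$. The lemma applies because a right barrier has no leftward index. Do the symmetric construction on the left. The result is an ordinary derivation whose last word contains $Z_{t+1}$.

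Let $M(n)$ be the part of $P(n)$ strictly between the blocks of $T^-$ and $T^+$, again extending to the end where a tube is absent. Then
$$Z_i=\lambda_i\,M(n_i)\,\rho_i,\qquad Z_j=\lambda_j\,M(n_j)\,\rho_j.$$
If $T^+$ lies in the block $v^n$, then $\rho_t=\alpha_t(s_t^+)^{g_t^+}$ is a prefix of $v^\omega$ for $t=i,j$.

Take $g_j^+=0$ if $T^+$ is idle, and take $g_j^+$ large otherwise. By Step 2 we get $|\rho_j|>|\rho_i|$, so $\rho_i$ is a proper prefix of $\rho_j$. Symmetrically, we make $\lambda_i$ a proper suffix of $\lambda_j$. On a side without a tube, both words are empty.

**Step 4: equalising the inner blocks.** It remains to replace $M(n_i)$ by $M(n_j)$ in the initial word.

In each block of $M(n_i)$, choose an *auxiliary tube* from $i$ to $i+N_0$ by Lemma 6. These blocks contain no main tube, so all the chosen cuts, main and auxiliary, are at mutual distance at least $\kappa$.

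By (∗), each auxiliary tube is dead, or shares a block with a main tube, at some level up to $i+N_0$. We say that it *exits* at the first such level. Since cuts keep their order, a main tube with which it shares a block can be taken to be $T^-$ or $T^+$.

For an auxiliary tube of initial length $e|v|$, insert $(n_j-n_i)/e$ extra copies of its content next to it. This is an integer because $e$ divides $d$. Let $Z'_t$ be $Z_t$ with these extra copies inserted for all auxiliary tubes that have not exited by level $t$. Then
$$Z'_i=\lambda_i\,M(n_j)\,\rho_i,\qquad Z'_j=Z_j.$$

We claim that $Z'_t\rhd Z'_{t+1}$. Split the derivation of Step 3 along the cuts of the auxiliary tubes that have not exited, and glue in the extra copies of their strips. The word reached differs from the one in Step 3 only by the extra copies of the contents at level $t+1$. Three cases arise for each such tube.

- It does not exit at level $t+1$. Its extra copies are those required in $Z'_{t+1}$.
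- It is dead. Its extra copies lie outside the part corresponding to the core, and are discarded.
- It shares the block of $T^+$. Its extra copies only lengthen the final periodic factor, which is a prefix of $v^\omega$ for that block, and we discard the excess at the right end. The case of $T^-$ is symmetric.

This proves the claim. Consequently,
$$\lambda_i\,M(n_j)\,\rho_i\ \rhd\ \lambda_j\,M(n_j)\,\rho_j,$$
and the right-hand word contains the left-hand word as a factor.

The derivation is nonempty. If $m\ge1$, at least one of $T^\pm$ is present and the right-hand word is strictly longer. If $m=0$, the derivation includes the steps of round $i$. We have obtained a loop. ∎

### A.8 Proof of Lemma 5 (Section 5)

Since the rule is proper, $h<|\ell|<|r|$. Thus $0<|\widehat\ell|<|\widehat r|$. The words $\ell$ and $r$ differ in position $h+1$, so $\widehat\ell$ and $\widehat r$ have different first letters. Hence $\widehat R$ is admissible.

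Let $p$ and $q$ be the common prefix and common suffix of length $h$. For $u\in\{\ell,r\}$ we have
$$\widehat{xuy}=\widehat{xp}\ \widehat u\ \widehat{qy}.$$
The occurrences of $\widehat\ell$ in $\widehat w$ are exactly those of $\ell$ in $w$. This gives the correspondence of steps.

Now let $W\to^+XWY$ be a loop of $\widehat R$. Call a junction between two consecutive new letters *bad* if the last $h$ original letters of the first differ from the first $h$ of the second. Split $W=W_1\cdots W_k$ at its bad junctions. Each $W_i$ is the encoding of a word.

No redex spans a bad junction. Steps neither create nor remove bad junctions, because both sides of the rule begin with $p$ and end with $q$. So $XWY=W'_1\cdots W'_k$ with $W_i\to^*W'_i$, and this is again the splitting at bad junctions.

If $k=1$, the loop decodes directly. If $k\ge2$, the $k-1$ bad junctions of $XWY$ are those of the displayed $W$. Hence $W'_1=XW_1$ and $W'_k=W_kY$. Steps increase length, so $XY$ is nonempty. One of these two derivations is therefore a loop, and it decodes. ∎

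### A.9 Proofs of Theorem 4 and Corollary 1 (Section 5)

Each hypothesis of Theorem 4 implies non-termination, so a rule that is not proper has a loop. Loops and the hypotheses of cases 1 and 3 are invariant under mirroring. We may therefore assume that the rule is proper and oriented. By Lemma 5, it suffices to find a loop of $\widehat R$.

*Case 1.* If the $n_t$ are bounded, an instance repeats and we are done. Otherwise, drop initial rounds so that $n_t\ge h+1$.

Read a word from left to right, emitting its last $h+1$ letters whenever that many have been read. After $h+1$ copies of $v$, every further copy emits the same word of length $|v|$ and leaves the same last $h+1$ letters. Thus $\widehat{P(n)}=\widetilde P(n-h-1)$ for some pattern $\widetilde P$. The encoded rounds form a pattern chain, and Theorem 3 applies.

*Case 2.* We have $|y_i|>h$. Otherwise $y_iz_i$ would be a proper suffix of $\ell z_i$, although it is non-terminating. Therefore
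$$\widehat{y_iz_i}=\widehat{y_i}\ \widehat{qz_i},\qquad \widehat{\ell z_i}=\widehat\ell\ \widehat{qz_i}.$$
The proper suffixes of $\widehat{\ell z_i}$ encode proper suffixes of $\ell z_i$, so they terminate. Hence $(\widehat\ell\to\widehat r,\ \widehat{y_i},\ \widehat{qz_i})$ is an eventually recurrent minimal chain, and Theorem 1 applies.

*Case 3.* An overlap of more than $h$ letters contains a whole new letter. The encoded derivation is therefore single-threaded, and Theorem 2 applies.

For Corollary 1, the hypothesis again implies non-termination, so we may assume that the rule is proper. The derivation $P(n)\to^+Q(n)$ has exactly
$$\frac{|Q(n)|-|P(n)|}{|r|-|\ell|}=O(n+1)$$
steps. Iterating $n\mapsto n'$ gives a pattern chain, and case 1 yields a loop. ∎
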